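# The forward–backward system of utility maximization: well-posedness and bounded controls on the line and the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fromm and Imkeller proved that the coupled quadratic FBSDE of utility maximization on the real line has a unique solution with bounded control. They assume Markovian data, a bounded endowment and concavity of $\log(-U'')$, and they leave the half-line open. We remove these three assumptions and treat both domains. The only quantitative condition on $U$ is that risk aversion is bounded above and away from zero. We show that this condition is also necessary for uniform bounds on the primal and dual controls. Under weaker conditions, with no regularity in $\omega$, we obtain a unique solution with BMO controls.

## 1. The problem and previous results

Let $W$ be a $d$-dimensional Brownian motion on Wiener space, with augmented filtration $(\mathcal F_t)_{t\le T}$, and put $E_t=E[\,\cdot\,|\mathcal F_t]$. Write $z=z^\parallel+z^\perp$ for the decomposition $\mathbb R^d=\mathbb R^{d_1}\oplus\mathbb R^{d_2}$. For a progressive process $z$ put
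$$\|z\|_{[s,t]}^2=\int_s^t|z_v|^2dv,\qquad \|z\|_{\mathbb H^2}^2=E\|z\|_{[0,T]}^2,\qquad \|z\|_{\rm BMO}^2=\sup_t\big\|E_t\|z\|^2_{[t,T]}\big\|_\infty .$$
A function on $\mathbb R$ has *slopes in* $[a,b]$ if all its difference quotients lie in $[a,b]$.

The market price of risk $\theta$ is bounded, progressive and $\mathbb R^{d_1}$-valued. The utility $U$ is $C^3$ with $U'>0>U''$. The endowment $H(x)=H(\omega,x)$ is $\mathcal F_T\otimes\mathcal B$-measurable; as in [FI], it may depend on terminal wealth. Wealth follows
$$dX=\pi\cdot(dW+\theta\,dt),\qquad X_0=x.$$

Horst, Hu, Imkeller, Réveillac and Zhang [HHIRZ] couple this equation with a backward one. For $U$ on the **line**, their system is
$$
\begin{aligned}
\pi&=-\tfrac{U'}{U''}(X+Y)\,\theta-Z^\parallel,\qquad Y_T=H(X_T),\\
dY&=Z\cdot dW-\Big[\pi\cdot\theta+\tfrac12\tfrac{U'''}{U''}(X+Y)\,|\pi+Z|^2\Big]dt .
\end{aligned}\tag{1}
$$
Substituting for $\pi$ gives the form used in [FI]. For $U$ on the **half-line** $(0,\infty)$, we require $X>0$ and $x+H(x)>0$ for $x>0$. The system is
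$$
\begin{aligned}
\pi&=-\tfrac{U'}{U''}(X)\,(\theta+Z^\parallel),\qquad Y_T=\log\frac{U'(X_T+H(X_T))}{U'(X_T)},\\
dY&=Z\cdot dW+\Big[\Big(1-\tfrac12\tfrac{U'U'''}{(U'')^2}(X)\Big)|\theta+Z^\parallel|^2-\tfrac12|Z|^2\Big]dt .
\end{aligned}\tag{2}
$$
A solution has $X,Y$ continuous and adapted, and $Z$ progressive with $\|Z\|_{[0,T]}<\infty$ a.s.

To my knowledge, the strongest well-posedness result for incomplete markets is the main theorem of Fromm and Imkeller [FI]. It gives a unique solution of (1) with bounded $Z$, and a decoupling field with $|\partial_xu|<1$, under two conditions.

* **(C1)** $U(x)=-\int_x^\infty\int_y^\infty e^{-\kappa(v)}\,dv\,dy$, where $0<\inf\kappa'\le\sup\kappa'<\infty$ and $0\le\kappa''\le C$.
* **(C2)** $\theta_t$ and $H$ are bounded Lipschitz functions of $S_t$ and $(S_T,x)$ respectively, and $\theta_t$ is differentiable in $S_t$. Here $S$ is a diffusion with Lipschitz coefficients and bounded volatility. The Lipschitz constant of $H$ in $x$ is less than $1$.

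Under (C1) we have $-U'/U''(x)=\int_0^\infty e^{-(\kappa(x+v)-\kappa(x))}dv$. So absolute risk aversion is bounded above and away from zero, and it is *nondecreasing*. Even $U(x)=-e^{-x}-e^{-3x}/3$ is excluded. The half-line is left for future work in [FI].

Other relevant results are the following.

* [HHIRZ] prove existence results in complete markets. On the line they prove uniqueness of a solution with bounded $Y$, given boundedness and Lipschitz conditions involving $U'''$. They also discuss power utility with an endowment by duality.
* Mania and Tevzadze [MT] obtain an adapted solution of (1) by duality, for bounded wealth-independent $H$ and utilities with reasonable asymptotic elasticity. Bare existence is therefore known in that case. Their theorem gives no bounds on $Y$ or $Z$.
* On the half-line with $H=0$, Kramkov and Sîrbu [KS] show that the value function inherits bounds on relative risk aversion. Kramkov and Weston [KW] prove a Muckenhoupt condition for the dual optimizer. These are precursors of the slope and BMO estimates below.

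## 2. Results

The following notation covers both domains.

| | line | half-line |
|---|---|---|
| $\xi$ | $X$ | $\log X$ |
| $\phi(y)$ | $-\log U'(y)$ | $-\log U'(e^y)$ |
| $F(y)$ | $H(y)$ | $\log(1+e^{-y}H(e^y))$ |
| $\ell$ | $\phi(\xi+Y)$ | $\phi(\xi)-Y$ |
| primal control $p$ | $\pi$ | $\pi/X$ |
| dual control $q$ | $\phi'(\xi+Y)Z^\perp$ | $-Z^\perp$ |

Thus $\phi'$ is absolute risk aversion on the line and relative risk aversion on the half-line. We use these hypotheses.

* **(U)** For some $\lambda>0$, the increments $\phi(y+\lambda)-\phi(y)$ are bounded above and away from zero.
* **(F)** The map $y\mapsto y+F(y)$ is continuous and strictly increasing. Moreover $\sup_y|F(y)-M_T|\in L^\infty$ for some $M=M_0+\int\mu\cdot dW$ with $\mu$ bounded. For bounded $F$, take $M=0$.
* **(S)** $\phi$ has slopes in $[a_1,b_1]$ and $y+F(y)$ has slopes in $[a_2,b_2]$, for constants $0<a_i\le b_i<\infty$.

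Note that (S) implies (U).

We measure regularity in $\omega$ by the resampling method of Geiss and Ylinen [GY]. Let $W'$ be an independent copy of $W$. For $s<t$, let $W^{s,t}$ have the increments of $W'$ on $[s,t]$ and those of $W$ elsewhere. A superscript $s,t$ means that a functional is evaluated at $W^{s,t}$. On the product space, $E_s$ refers to the filtration of $(W,W')$.

Call a random function $F$, or a progressive process $\theta$, **noise-Lipschitz** if for every $r\ge2$ there is a constant $C_r$ such that, for all $s<t$,
$$E_s\sup_y|F(y)-F^{s,t}(y)|^r\le C_r(t-s)^{r/2},\quad\text{respectively}\quad E_s\|\theta-\theta^{s,t}\|_{[t,T]}^r\le C_r(t-s)^{r/2}.$$

**Theorem 1.** *Consider (1) or (2), with any horizon and any initial wealth, and assume (U) and (F). All bounds below are independent of the initial wealth.*

*(a) There is exactly one solution for which $\sup_t|Y_t|$ has exponential moments of all orders. It satisfies $|Y_t|\le C(1+|M_t|)$ and $p,q\in{\rm BMO}$. It is also the only solution with $p,q\in{\rm BMO}$.*

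*(b) If (S) holds, then $Z\in{\rm BMO}$, and no other solution has this property. Moreover $Y_t=u(t,\xi_t)$, where $u(t,\cdot)$ is $\mathcal F_t$-measurable, does not depend on the initial wealth, and is Lipschitz uniformly in $(t,\omega)$. On the line, $y+u(t,y)$ has slopes in $[a_1a_2/b_1,\ b_1b_2/a_1]$.*

*(c) If (S) holds and $\theta,F$ are noise-Lipschitz, then $Z,p,q$ are bounded.*

**Corollary 2.** *Let $dS=\hat b(t,S)\,dt+\hat\sigma(t,S)\,dW$ with $S_0$ deterministic. Let $\theta_t=\hat\theta(t,S)$ and $F(y)=\hat F(S,y)$. Assume (S) and the following.*

* *The functionals $\hat b,\hat\sigma,\hat\theta$ are nonanticipative. They and $\hat F$ are Lipschitz in the path for the supremum norm, uniformly in $t,y$.*
* *$\hat b(\cdot,0)$, $\hat\sigma$, $\hat\theta$ and $\hat F(\cdot,y)-\hat F(\cdot,0)$ are uniformly bounded.*

*Then all conclusions of Theorem 1 hold. In particular, there is a unique solution with bounded $Z$. If the data are Markovian, then $Y_t=\hat u(t,S_t,\xi_t)$ with $\hat u$ deterministic, continuous, and uniformly Lipschitz in its last two arguments.*

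Conditions (C1) and (C2) imply these hypotheses, so Corollary 2 contains the existence and uniqueness theorem of [FI]. It goes further in four ways.

1. There is no sign condition or bound on $U'''$, and no fourth derivative is needed.
2. The data may be path-dependent. For Theorem 1(a) and (b), they need no regularity in $\omega$.
3. On the line, $H$ may be unbounded, and its slopes in $x$ may lie in any compact subset of $(-1,\infty)$.
4. The half-line is covered.

On the half-line, the conditions on $F$ in (F) and (S) hold for $H=0$ and for $H(x)=(e^\zeta-1)x$ with $\zeta$ bounded. They also hold for $H(x)=\max(-x/2,\min(\zeta,x))$ with any random variable $\zeta$. Nonzero wealth-independent endowments on the half-line are not covered. Part (d) below shows that some restriction of this kind is needed.

**Proposition 3 (sharpness).**

*(a) Fix $U$ on either domain. Suppose that in every market with bounded noise-Lipschitz $\theta,F$ and with $F$ independent of $y$, there are solutions for all initial wealths, with $p,q$ bounded uniformly in the initial wealth. Then $0<\inf\phi'\le\sup\phi'<\infty$.*

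*(b) For $U(x)=-e^{-x}-e^{-3x}/3$, $H=0$ and $d=d_1=\theta=1$, the upper slope bound $3$ in Theorem 1(b) is approached as $T\to\infty$. So the inequality $|\partial_xu|<1$, on which the method of [FI] rests, fails without $\kappa''\ge0$.*

*(c) Uniqueness can fail if $y+F(y)$ is only nondecreasing.*

*(d) If $H\ge c$ and $\|\theta\|^2_{[0,T]}\ge c$ for a constant $c>0$, then (2) has no solution with $X>0$ for which $U'(X)e^Y$ is a martingale.*

## 3. A general system

In the variables $(\xi,\ell)$ the two controls take values in orthogonal subspaces, and $U$ appears only in the terminal condition (Section 5). We therefore study the system
$$d\xi=p\cdot dW+f(\theta,p)\,dt,\qquad dL=q\cdot dW+h(\theta,q)\,dt,\qquad L_T=G(\xi_T).\tag{3}$$
Here $p$ takes values in $\mathbb R^{d_1}$ and $q$ in $\mathbb R^{d_2}$. Put $z=p+q$. A *BMO solution* is a solution with $z\in{\rm BMO}$. The assumptions involve a constant $K\ge1$; no convexity is required.

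**(A1)** $|\theta|\le K$. For $|\vartheta|,|\vartheta'|\le K$ we have $|f(\vartheta,0)|\le K$ and
$$|f(\vartheta,p)-f(\vartheta',p')|\le K(1+|p|+|p'|)(|p-p'|+|\vartheta-\vartheta'|).$$
The same holds for $h$.

**(A2)** $G$ is $\mathcal F_T\otimes\mathcal B$-measurable, continuous and strictly increasing in $y$, and
$$|G(y)-\gamma(y+M_T)-N_T|\le K.$$
Here $\gamma$ is deterministic with slopes in $[1/K,K]$, and $M=M_0+\int\mu\cdot dW$, $N=\int\nu\cdot dW$ with $|\mu|,|\nu|\le K$.

**(A3)** $G$ has slopes in $[a,b]$, for constants $0<a\le b<\infty$.

After mollifying $\gamma$ and enlarging $K$, we may assume that $\gamma\in C^2$ and $|\gamma''|\le K$. For a solution of (3), put
$$V=L-\gamma(\xi+M)-N .$$

**Theorem 4.** *Assume (A1) and (A2). Let $t_0\in[0,T]$ and $\eta\in L^2(\mathcal F_{t_0})$.*

*(a) System (3) has a unique BMO solution on $[t_0,T]$ with $\xi_{t_0}=\eta$. It satisfies*
$$\|V\|_\infty+\|z\|_{\rm BMO}\le C(K,T).\tag{4}$$

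*(b) Under (A3), $L_t=g(t,\xi_t)$, where $g(t,\cdot)$ is $\mathcal F_t$-measurable, does not depend on $(t_0,\eta)$, and has slopes in $[a,b]$.*

*(c) If (A3) holds and $\theta,G$ are noise-Lipschitz, then $z$ is bounded, uniformly in $(t_0,\eta)$.*

We use two standard facts on BMO martingales [Ka, Chapters 2 and 3]. The first is the energy inequality
$$E_t\|z\|_{[t,T]}^{2n}\le n!\,\|z\|_{\rm BMO}^{2n}.\tag{5}$$
The second is that, for $\beta\in{\rm BMO}$, the density $\mathcal E(-\int\beta\cdot dW)_T$ defines a probability $Q\sim P$ with the following property. There are $\rho>1$ and $C$, depending only on a bound for $\|\beta\|_{\rm BMO}$, such that for all $\zeta\ge0$,
$$E^Q_t\zeta\le C(E_t\zeta^\rho)^{1/\rho},\qquad E_t\zeta\le C(E_t^Q\zeta^\rho)^{1/\rho}.\tag{6}$$

### 3.1 An a priori bound

Orthogonality of the controls lets us apply Kobylanski's exponential transform [Ko] to the scalar process $V$.

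**Lemma 5.** *Under (A1) and (A2), every solution for which $\sup_t|V_t|$ has all exponential moments satisfies (4).*

*Proof.* By Itô's formula, $dV=\zeta\cdot dW+v\,dt$, where
$$\zeta=q-\gamma'\,(p+\mu)-\nu,\qquad v=h-\gamma'f-\tfrac12\gamma''|p+\mu|^2 ,$$
and $\gamma',\gamma''$ are evaluated at $\xi+M$. Since $p\perp q$, we have $|q-\gamma'p|^2\ge K^{-2}|z|^2$. Hence $|z|^2\le c(1+|\zeta|^2)$ and $|v|\le c(1+|\zeta|^2)$, with $c=c(K)$.

Let $\lambda=2c+2$ and $\Xi^\pm_t=\exp(\pm\lambda V_t+\lambda ct)$. The drift of $\Xi^\pm$ is at least $\lambda\Xi^\pm|\zeta|^2$, and $\sup_t\Xi^\pm_t$ is integrable. Localization gives
$$\Xi^\pm_t+\lambda E_t\int_t^T\Xi_s^\pm|\zeta_s|^2ds\le E_t\Xi_T^\pm\le e^{\lambda K+\lambda cT}.$$
This bounds $V$. Then $\Xi^\pm$ is bounded away from zero, so the same inequality bounds $\|\zeta\|_{\rm BMO}$, and hence $\|z\|_{\rm BMO}$. ∎

### 3.2 Comparing two solutions

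Write $[a,b]A=\{kA:k\in[a,b]\}$.

**Lemma 6.** *Let $A,B$ be measurable for a $\sigma$-field $\mathcal G$. Let $I,J\in L^2$ satisfy $E_{\mathcal G}I=E_{\mathcal G}J=E_{\mathcal G}[IJ]=0$. Suppose that*
$$B+J=k(A+I)+e$$
*for random variables $k\in[a,b]$ and $e$, and put $\varepsilon=(E_{\mathcal G}e^2)^{1/2}$. Then, with $C=C(a,b)$,*
$$\operatorname{dist}(B,[a,b]A)\le C\varepsilon .$$
*If $A=0$, then also $B^2+E_{\mathcal G}[I^2+J^2]\le C\varepsilon^2$.*

*Proof.* Let $\Phi(x,y)=(y-ax)(y-bx)$. For $k\in[a,b]$,
$$\Phi(x,kx+e)=(k-a)(k-b)x^2+(2k-a-b)xe+e^2\le(b-a)|x||e|+e^2 .$$
By orthogonality,
$$E_{\mathcal G}\Phi(A+I,B+J)=\Phi(A,B)+abE_{\mathcal G}I^2+E_{\mathcal G}J^2.$$
The Cauchy–Schwarz and Young inequalities now give, for some $c=c(a,b)\ge1$,
$$\Phi(A,B)+\tfrac{ab}2E_{\mathcal G}I^2+E_{\mathcal G}J^2\le(b-a)|A|\varepsilon+c^2\varepsilon^2 .$$
For $A=0$ this is the second claim. If $\delta=\operatorname{dist}(B,[a,b]A)>0$, then $\Phi(A,B)=(b-a)|A|\delta+\delta^2$, which forces $\delta\le c\varepsilon$. ∎

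The next lemma combines BMO linearization, as in [HIM], with the monotonicity pairing of [HP]. Because the controls are orthogonal, one change of measure removes both drifts.

**Lemma 7.** *Assume (A1). Consider two solutions of (3) on $[t,T]$, with the same $f,h$, with data $(\theta,G)$ and $(\tilde\theta,\tilde G)$, and with $\|z\|_{\rm BMO},\|\tilde z\|_{\rm BMO}\le K'$. Let $\Delta$ denote their difference.*

*There is a measure $Q$ satisfying (6), and there are $I,J\in L^2(Q)$ and $\alpha,\alpha'$, such that*
$$
\begin{gathered}
\Delta\xi_T=\Delta\xi_t+I+\alpha,\qquad \Delta L_T=\Delta L_t+J+\alpha',\\
E_t^QI=E_t^QJ=E_t^Q[IJ]=0,\qquad E_t^Q[I^2+J^2]=E_t^Q\|\Delta z\|_{[t,T]}^2,\\
|\alpha|+|\alpha'|\le C\|\Delta\theta\|_{[t,T]}\,(1+\|\tilde z\|_{[t,T]}).
\end{gathered}\tag{7}
$$
*The constants in (6) and (7) depend only on $K,K',T$. Moreover:*

*(i) If the data agree, $G$ is strictly increasing and $\Delta\xi_t=0$, then the solutions coincide.*

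*(ii) If $G$ satisfies (A3), there are $r\ge2$ and $C$, depending only on $K,K',T,a,b$, such that*
$$\operatorname{dist}(\Delta L_t,[a,b]\Delta\xi_t)\le C(E_tR^r)^{1/r},\qquad R=\sup_y|G(y)-\tilde G(y)|+\|\Delta\theta\|_{[t,T]} .$$

*Proof.* With the convention $0/0=0$, put
$$\beta=\frac{f(\theta,p)-f(\theta,\tilde p)}{|\Delta p|^2}\,\Delta p+\frac{h(\theta,q)-h(\theta,\tilde q)}{|\Delta q|^2}\,\Delta q$$
on $[t,T]$, and $\beta=0$ before $t$. Then $|\beta|\le2K(1+|z|+|\tilde z|)$. Since $\Delta p\perp\Delta q$, the two numerators equal $\beta\cdot\Delta p$ and $\beta\cdot\Delta q$.

Let $Q$ be the measure associated with $\beta$, so that $\hat W=W+\int\beta\,ds$ is a $Q$-Brownian motion. Set
$$I=\int_t^T\Delta p\cdot d\hat W,\qquad \alpha=\int_t^T\big(f(\theta,\tilde p)-f(\tilde\theta,\tilde p)\big)ds,$$
and define $J,\alpha'$ in the same way from $q$ and $h$. By (5) and (6), $I,J\in L^2(Q)$. The Itô isometry and (A1) give (7).

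(i) Here $\alpha=\alpha'=0$, so $E_t^Q[\Delta\xi_T\Delta L_T]=0$. The integrand is nonnegative and vanishes only where $\Delta\xi_T=0$. Hence $\Delta\xi_T=\Delta L_T=0$. By (7), $\Delta L_t=0$ and $\Delta z=0$.

(ii) Write $G(\xi_T)-G(\tilde\xi_T)=k\,\Delta\xi_T$ with $k\in[a,b]$. Apply Lemma 6 under $Q$, with $A=\Delta\xi_t$, $B=\Delta L_t$ and
$$e=(G-\tilde G)(\tilde\xi_T)+k\alpha-\alpha'.$$
We have $|e|\le CR(1+\|\tilde z\|_{[t,T]})$. By (6), Cauchy–Schwarz and (5), $E_t^Qe^2\le C(E_tR^r)^{2/r}$ with $r=4\rho$. ∎

**The decoupling field.** Assume (A3), and suppose that for each rational $y$ there is a BMO solution on $[t,T]$ with $\xi_t=y$. Let $g(t,y)$ be its value $L_t$. By (ii) with $R=0$, $g(t,\cdot)$ extends a.s. to a function on $\mathbb R$ with slopes in $[a,b]$. Also by (ii), any BMO solution on $[t,T]$ satisfies $|L_t-g(t,y)|\le b|\xi_t-y|$ for all rational $y$. Therefore
$$L_t=g(t,\xi_t).\tag{8}$$

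### 3.3 Bounded controls

**Lemma 8.** *Let $z\in\mathbb H^2$, and let $\Sigma\ge0$ be continuous and nondecreasing with $\Sigma_T\in L^2$. Suppose that for all $s<t$,*
$$E_s\|z\|_{[s,t]}^2\le C(t-s)+CE_s(\Sigma_t-\Sigma_s)^2 .$$
*Then $|z|^2\le C$ almost everywhere.*

*Proof.* Let $\chi$ be an adapted step process with values in $[0,1]$. For any partition $(t_i)$ refining that of $\chi$,
$$E\int\chi\,(|z|^2-C)\,dt\le CE\sum_i(\Sigma_{t_{i+1}}-\Sigma_{t_i})^2 .$$
The sum is at most $\Sigma_T^2$ and tends to zero with the mesh. So the left side is nonpositive. Now approximate $\mathbf 1_{\{|z|^2>C\}}$ almost everywhere by such processes $\chi$. ∎

**Lemma 9.** *Assume (A1) and (A3), and let $\theta,G$ be noise-Lipschitz. Every solution on $[t_0,T]$ with $\|z\|_{\rm BMO}\le K'$ satisfies $|z|\le C$. The constant depends only on $K,K',T,a,b$ and the noise-Lipschitz constants.*

*Proof.* Fix $t_0\le s<t$, and let a tilde denote evaluation at $W^{s,t}$. Both $W$ and $W^{s,t}$ are Brownian motions in the filtration of $(W,W')$. So $(\tilde\xi,\tilde L,\tilde z)$ solves (3) with driving noise $W^{s,t}$ and data $(\tilde\theta,\tilde G)$. In this filtration, both $z$ and $\tilde z$ have BMO norm at most $K'$.

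On $[t,T]$ both solutions are driven by $W$. The proof of Lemma 7 uses only Girsanov's theorem, (5) and (6), so it applies in the larger filtration. Part (ii) and Jensen's inequality give
$$\Delta L_t=k\,\Delta\xi_t+e_0,\qquad k\in[a,b],\qquad E_se_0^2\le C(t-s).$$

The two solutions agree at time $s$. Hence $\Delta\xi_t=I+\alpha$ and $\Delta L_t=J+\alpha'$, where now
$$I=\int_s^tp\cdot dW-\int_s^t\tilde p\cdot dW',\qquad J=\int_s^tq\cdot dW-\int_s^t\tilde q\cdot dW',$$
and $\alpha,\alpha'$ are the differences of the drift integrals over $[s,t]$.

Put $\Sigma_t=\int_{t_0}^t(1+|z_v|^2)dv$, which is in $L^2$ by (5). By (A1), and because the two solutions have the same conditional law at time $s$,
$$E_s[\alpha^2+\alpha'^2]\le CE_s(\Sigma_t-\Sigma_s)^2.$$
Also $E_sI=E_sJ=E_s[IJ]=0$ and $J=kI+(e_0+k\alpha-\alpha')$. Lemma 6 with $A=B=0$ yields
$$E_s\|z\|_{[s,t]}^2\le E_s[I^2+J^2]\le C(t-s)+CE_s(\Sigma_t-\Sigma_s)^2 .$$
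Lemma 8 completes the proof. ∎

We will also use the following observation.

**(∗)** *If $\nu$ is bounded and noise-Lipschitz, then $\int_0^T\nu\cdot dW$ is noise-Lipschitz.*

Indeed, resampling changes this integral by
$$\int_s^t\nu\cdot dW-\int_s^t\nu^{s,t}\cdot dW'+\int_t^T(\nu-\nu^{s,t})\cdot dW,$$
and the Burkholder–Davis–Gundy (BDG) inequality bounds each term.

## 4. Proof of Theorem 4

Uniqueness is Lemma 7(i). Once existence and (4) are established, part (b) follows from (8) and part (c) from Lemma 9. We prove existence in four steps.

### Step 1. Lipschitz drifts

Assume (A1)–(A3), and let $f,h$ be $\Lambda$-Lipschitz in the control. We first solve the system when $T-t_0\le\delta$, with $\delta$ depending only on $a,b,\Lambda$.

Given $z^0=p^0+q^0\in\mathbb H^2$, put $\alpha=\int_{t_0}^Tf(\theta,p^0)ds$ and $\alpha'=\int_{t_0}^Th(\theta,q^0)ds$. Let $\mathcal H\subset L^2(\mathcal F_T)$ be the closed subspace of integrals $\int_{t_0}^Tp\cdot dW$ with $p\in\mathbb H^2$ taking values in $\mathbb R^{d_1}$. By (A2), $G(0)\in L^2$. So the map
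$$I\longmapsto\operatorname{pr}_{\mathcal H}\big[I-b^{-1}\big(G(\eta+I+\alpha)-\alpha'\big)\big]$$
is well defined on $\mathcal H$, and by (A3) it is a contraction with constant $1-a/b$.

At its fixed point $I=\int_{t_0}^T p\cdot dW$, the variable $G(\eta+I+\alpha)-\alpha'$ is orthogonal to $\mathcal H$. Martingale representation gives
$$G(\eta+I+\alpha)=L_{t_0}+J+\alpha',\qquad J=\int_{t_0}^Tq\cdot dW,$$
with $L_{t_0}\in L^2(\mathcal F_{t_0})$ and $q$ taking values in $\mathbb R^{d_2}$. This defines a map $z^0\mapsto z=p+q$.

For two inputs, $\Delta L_{t_0}+\Delta J=k\Delta I+(k\Delta\alpha-\Delta\alpha')$ with $k\in[a,b]$. By Lemma 6,
$$\|\Delta z\|_{\mathbb H^2}^2\le C(a,b)\Lambda^2\delta\,\|\Delta z^0\|_{\mathbb H^2}^2 .$$
For small $\delta$ the map therefore has a fixed point, which solves (3).

We check that this is a BMO solution with bounded $V$. For $t\in[t_0,T]$, write $G(\xi_T)=G(\xi_t)+k(\xi_T-\xi_t)$. Then
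$$V_t+\int_t^Tq\cdot dW=k\int_t^Tp\cdot dW+e,\qquad e=\big[G(\xi_t)-\gamma(\xi_t+M_t)-N_t\big]+k\int_t^Tf\,ds-\int_t^Th\,ds .$$
The bracket is bounded in absolute value by $K+K|M_T-M_t|+|N_T-N_t|$. So Lemma 6 gives
$$V_t^2+E_t\|z\|^2_{[t,T]}\le C(a,b,K,T)+C(a,b)\Lambda^2\delta\,E_t\|z\|^2_{[t,T]} .$$
After decreasing $\delta$, again depending only on $a,b,\Lambda$, we absorb the last term. Thus $V$ is bounded and $z\in{\rm BMO}$, uniformly in $\eta$.

We now continue backward in time, as in the method of decoupling fields [MWZZ]. The function $g(T-\delta,\cdot)$ of (8) has slopes in the *same* interval $[a,b]$. By the bound on $V$, it satisfies (A2) at horizon $T-\delta$ with a larger $K$. Since $\delta$ does not depend on $K$, repeating the construction covers any interval $[t_0,T]$ in finitely many steps.

Now solve forward from $\eta$ on the successive subintervals, using these functions as terminal conditions. By (8), the values of $L$ match at the junctions. We obtain a solution on $[t_0,T]$ with bounded $V$. By Lemma 5 it satisfies (4) with the original $K$, independently of $\Lambda$.

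### Step 2. Quadratic drifts and regular data

Assume (A1)–(A3), and let $\theta,G$ be noise-Lipschitz. In $f$ and $h$, replace the control by its projection onto the ball of radius $n$. The new drifts are Lipschitz in the control and satisfy (A1) with the same $K$.

Step 1 gives solutions satisfying (4). By Lemma 9, their controls are bounded independently of $n$. For large $n$ the truncation is therefore inactive, and we have a solution of (3) satisfying (4).

### Step 3. Approximating general data

Assume only (A1) and (A2). Choose step processes $\theta^n,\mu^n,\nu^n$, bounded by $K$, that converge to $\theta,\mu,\nu$ in $\mathbb H^2$. Take their values to be Lipschitz functions of finitely many past values of $W$. These processes are noise-Lipschitz. Let $M^n=M_0+\int\mu^n\cdot dW$ and $N^n=\int\nu^n\cdot dW$. By (∗), $M_T^n$ and $N_T^n$ are noise-Lipschitz.

Put $\Gamma(y)=G(y-M_T)-N_T$, so that $|\Gamma-\gamma|\le K$. For $0<\epsilon<1$, let
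$$\Gamma_\epsilon(y)=\frac{1-\epsilon}{\epsilon}\int_0^\epsilon\Gamma(y+v)\,dv+\epsilon\gamma(y).$$
Then $|\Gamma_\epsilon-\gamma|\le2K$, and $\Gamma_\epsilon$ has slopes in $[\epsilon/K,4K/\epsilon]$. As $\epsilon\to0$, $\Gamma_\epsilon\to\Gamma$ locally uniformly.

Let $w$ be the vector of increments of $W$ over a dyadic grid. Average $\Gamma_\epsilon$ under the conditional law given $w$, and then mollify in $w$. Both operations preserve the bound $2K$ and the slope bounds. Since $\Gamma_\epsilon-\gamma$ is bounded, the result is Lipschitz in $w$, uniformly in $y$.

For fixed $y$, the error of the first operation tends to zero in $L^1$ as the grid is refined, by martingale convergence. For a fixed grid, the error of the second tends to zero in $L^1$ with the mollification radius, because $w$ has a density. The slope bounds make both convergences locally uniform in $y$, in probability. A diagonal choice gives noise-Lipschitz functions $\Gamma^n\to\Gamma$.

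Set
$$G^n(y)=\Gamma^n(y+M^n_T)+N^n_T .$$
Then $G^n\to G$ locally uniformly in probability. Each $G^n$ is noise-Lipschitz and satisfies (A3), with constants that depend on $n$. All the $G^n$ satisfy (A2) with the same constant $2K$.

Step 2 gives solutions $(\xi^n,L^n,z^n)$ for the data $(\theta^n,G^n)$, starting from $\eta$. They satisfy (4) uniformly in $n$.

### Step 4. Passing to the limit

Apply Lemma 7 at time $t_0$ to the solutions with indices $n$ and $m$, and let $n,m\to\infty$. The measure $Q$ depends on $n,m$, but the constants in (6) do not. Put $D=G(\xi_T^n)-G(\xi_T^m)$.

By (5), the variables $\xi^n_T-\eta$ are bounded in every $L^r$, $r<\infty$. In particular, $(\xi_T^n)$ is tight. By (A2), $D$ and $\Delta L_T$ are also bounded in every $L^r$. Tightness and the local uniform convergence of $G^n$ give $\Delta L_T-D\to0$ in probability, hence in every $L^r$. By (7), $\alpha,\alpha'\to0$ in every $L^r$.

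By (7) we also have $E^Q[(\Delta\xi_T-\alpha)(\Delta L_T-\alpha')]=0$. With the first inequality in (6), this gives $E^Q[D\,\Delta\xi_T]\to0$. Since $D\,\Delta\xi_T\ge0$, the second inequality in (6) shows that $D\,\Delta\xi_T\to0$ in $P$-probability.

For $0<\epsilon<c$, continuity and strict monotonicity give
$$\min\big\{(G(y)-G(y'))(y-y'):\ |y|,|y'|\le c,\ |y-y'|\ge\epsilon\big\}>0\quad\text{a.s.}$$
Together with tightness, this implies $\Delta\xi_T\to0$ in probability. Then $D\to0$ in probability, by continuity of $G$. So $\Delta\xi_T$ and $\Delta L_T$ tend to zero in every $L^r$. By (7) and (6),
$$E^Q\big[(\Delta L_{t_0})^2+\|\Delta z\|_{[t_0,T]}^2\big]=E^Q\big[(\Delta\xi_T-\alpha)^2+(\Delta L_T-\alpha')^2\big]\to0 .$$
By (6), $\Delta L_{t_0}$ and $\|\Delta z\|_{[t_0,T]}$ tend to zero in $P$-probability. By (5), $(z^n)$ is then Cauchy in $\mathbb H^2$.

The stochastic integrals converge. By (A1) and Cauchy–Schwarz, so do the drift integrals. Hence $(\xi^n,L^n)$ converges uniformly in probability to a pair $(\xi,L)$ with the dynamics (3), and $L_T=\lim G^n(\xi_T^n)=G(\xi_T)$. The bound (4) passes to the limit. ∎

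## 5. Proofs of Theorem 1 and Corollary 2

### Reduction to (3)

We claim that, on either domain, the dynamics say exactly that
$$de^{-\ell}=-e^{-\ell}(\theta+q)\cdot dW .$$

On the line, $e^{-\ell}=U'(X+Y)$. By Itô's formula, the drift of $Y$ in (1) is the one for which
$$dU'(X+Y)=U''(X+Y)(\pi+Z)\cdot dW.$$
The formula for $\pi$ says that $\phi'(X+Y)(\pi+Z)=\theta+q$. This proves the claim on the line.

On the half-line, $e^{-\ell}=U'(X)e^Y$, and the formula for $\pi$ says that $\phi'(\xi)p=\theta+Z^\parallel$. If $Y$ has drift $v$, Itô's formula then gives
$$e^{\ell}\,de^{-\ell}=(Z^\perp-\theta)\cdot dW+\Big[v-\Big(1-\tfrac12\tfrac{U'U'''}{(U'')^2}(X)\Big)|\theta+Z^\parallel|^2+\tfrac12|Z|^2\Big]dt .$$
The bracket vanishes exactly for the drift in (2). This proves the claim on the half-line.

Put $\iota=0$ on the line and $\iota=1$ on the half-line. Both systems become
$$
\begin{aligned}
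d\xi&=p\cdot dW+\big(\theta\cdot p-\tfrac\iota2|p|^2\big)dt,\\
d\ell&=(\theta+q)\cdot dW+\tfrac12\big(|\theta|^2+|q|^2\big)dt,\qquad \ell_T=\phi(\xi_T+F(\xi_T)).
\end{aligned}\tag{9}
$$
Conversely, under (U), $\phi$ is a $C^2$ diffeomorphism of $\mathbb R$. The same computations show that a solution of (9) gives a solution of (1) or (2) through
$$
\begin{aligned}
Y&=\phi^{-1}(\ell)-\xi,& Z&=(\theta+q)/\phi'(\xi+Y)-p&&\text{(line)},\\
Y&=\phi(\xi)-\ell,& Z&=\phi'(\xi)p-\theta-q&&\text{(half-line)}.
\end{aligned}\tag{10}
$$

Finally put $N=-\int\theta\cdot dW$ and $L=\ell+N$. Then (9) is (3) with
$$f=\vartheta\cdot p-\tfrac\iota2|p|^2,\qquad h=\tfrac12(|\vartheta|^2+|q|^2),\qquad G(y)=\phi(y+F(y))+N_T .$$

### Proof of Theorem 1

(a) Condition (A1) is clear. Let $\gamma(y)=\lambda^{-1}\int_0^\lambda\phi(y+v)\,dv$. By (U), $\gamma'$ is bounded above and away from zero, and $\phi-\gamma$ is bounded. Together with (F), this gives (A2).

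Here $V=\ell-\gamma(\xi+M)$. On either domain, it follows that
$$|V|\le C(1+|Y|+|M|),\qquad |Y|\le C(1+|V|+|M|).$$
The variable $\sup_t|M_t|$ has all exponential moments. So Theorem 4(a) and Lemma 5 prove (a).

(b) Under (S), $G$ has slopes in $[a_1a_2,b_1b_2]$. By (10), $Z\in{\rm BMO}$ if and only if $p,q\in{\rm BMO}$. Take $g$ from Theorem 4(b) and put
$$u(t,y)=\phi^{-1}(g(t,y)-N_t)-y\quad\text{(line)},\qquad u(t,y)=\phi(y)-g(t,y)+N_t\quad\text{(half-line)}.$$
The stated properties follow from those of $g$.

(c) By (∗) and the Lipschitz continuity of $\phi$, the function $G$ is noise-Lipschitz. Apply Theorem 4(c) and (10). ∎

**Remark (optimality).** In the setting of (a), $dQ/dP=e^{\ell_0-\ell_T}$ defines a martingale measure. By (5) and (6), $p$ is BMO under $Q$, so $X$ is a $Q$-martingale. Let $\tilde U$ be a primitive of $x\mapsto U'(x+H(x))$; for wealth-independent $H$, take $\tilde U(x)=U(x+H)$. By concavity,
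$$E[\tilde U(X'_T)-\tilde U(X_T)]\le e^{-\ell_0}E^Q[X_T'-X_T]\le0$$
for every wealth process $X'$ that starts at $x$ and is a $Q$-supermartingale. On the half-line this includes every positive wealth process.

### Proof of Corollary 2

The difference $S-S^{s,t}$ vanishes up to time $s$. Since $\hat\sigma$ is bounded, its stochastic integrals over $[s,t]$ have conditional $L^r$ norm at most $C_r\sqrt{t-s}$. The remaining integrands are controlled by the Lipschitz conditions. The BDG and Gronwall inequalities give
$$E_s\sup_v|S_v-S_v^{s,t}|^r\le C_r(t-s)^{r/2}.$$
Hence $\theta$ and $F$ are noise-Lipschitz.

To check (F), put $M_t=E_tF(0)=M_0+\int_0^t\mu\cdot dW$. Then $M_t-M_s=E[F(0)-F^{s,t}(0)\,|\,\mathcal F_t]$, where $\mathcal F_t$ is generated by $W$ alone. Thus $E_s\|\mu\|^2_{[s,t]}\le C(t-s)$, and $\mu$ is bounded by Lemma 8. Since $F(y)-M_T=F(y)-F(0)$ is bounded, (F) holds. So Theorem 1 applies. The bounds obtained for $p$ and $q$ do not depend on $S_0$.

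Now let the data be Markovian. Solve (9) on $[t,T]$ with $\xi_t=y$ and with the factor $S^{t,v}$ started from $v$ at time $t$. Do this in the filtration of $W_\cdot-W_t$. The initial value of $\ell$ is then a number $\hat g(t,v,y)$, and the result is also a BMO solution in the full filtration.

Compare it with any BMO solution of (9) on $[t,T]$ whose factor $S$ solves the same SDE. For both, start $N$ from zero at time $t$. Lemma 7(ii), BDG and the standard estimate $E_t\sup_{[t,T]}|S-S^{t,v}|^r\le C|S_t-v|^r$ give
$$|\ell_t-\hat g(t,v,y)|\le C\big(|S_t-v|+|\xi_t-y|\big).$$
Taking $(S_t,\xi_t)$ deterministic shows that $\hat g(t,\cdot,\cdot)$ is uniformly Lipschitz. Letting $(v,y)$ range over rational points shows that $\ell_t=\hat g(t,S_t,\xi_t)$.

For the solution started at $(t,v,y)$ and for $t'>t$, we then have
$$|\hat g(t,v,y)-\hat g(t',v,y)|\le E|\ell_{t'}-\ell_t|+CE\big[|S_{t'}-v|+|\xi_{t'}-y|\big]\le C(1+|v|)\sqrt{t'-t}.$$
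So $\hat g$ is continuous. Formula (10) gives $\hat u$. ∎

## 6. Proof of Proposition 3

**(a)** The passage from (1) or (2) to (9) uses no bounds on $\phi$.

*Lower bound.* Take $d=d_1=1$, $\theta=1$ and $F=0$. Then $\ell_t=\ell_0+W_t+t/2$. Since $\ell_T=\phi(\xi_T)$ has full support, $\phi$ is onto. Put $\psi=\phi^{-1}$.

Since $|p|\le C$, $X$ is a martingale under the measure $Q$ that makes $W_t+t$ a Brownian motion. Also $X_T$ is a function of $\ell_T$. For $0<t<T$, Gaussian convolution therefore gives $\xi_t=v(t,\ell_t)$ with $v$ smooth. By Itô's formula, $p_t=\partial_\ell v(t,\ell_t)$. Hence $|\partial_\ell v|\le C$.

Two independent copies of the solution thus satisfy $|\xi_t-\xi_t'|\le C|\ell_t-\ell_t'|$. Letting $t\uparrow T$ shows that $\psi$ is $C$-Lipschitz. So $\phi'\ge1/C$.

*Upper bound.* Take $d_1=d_2=1$, $\theta=0$ and $F=\sin B_T$, where $B$ is the second component of $W$. For $\xi_0=y$, system (9) has the solution
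$$p=0,\qquad e^{-\ell_t}=E_te^{-\phi(y+F)},\qquad q_t=e^{\ell_t}E_t\big[e^{-\phi(y+F)}\phi'(y+F)\cos B_T\big].$$
For each $y$ this $q$ is bounded. By Lemma 7(i), this is the solution in the hypothesis, so $|q|\le C$ with $C$ independent of $y$. Letting $t\uparrow T$ and using continuity gives $\phi'(y+\sin w)|\cos w|\le C$ for all $w$. Take $w=0$.

**(b)** Here $1<\phi'<3$. With $\psi=\phi^{-1}$, we have $\psi'(-\infty)=1/3$ and $\psi'(+\infty)=1$. As in (a), $X$ is a $Q$-martingale, so
$$x=E\,\psi(\ell_0+W_T-T/2),\qquad x+u(0,x)=\psi(\ell_0).$$
Therefore
$$1+\partial_xu(0,x)=\frac{\psi'(\ell_0)}{E\,\psi'(\ell_0+W_T-T/2)} .$$
For fixed $\ell_0$, the right side tends to $3\psi'(\ell_0)$ as $T\to\infty$. This limit is arbitrarily close to $3$ for large $\ell_0$. The utility satisfies all of (C1) except $\kappa''\ge0$.

**(c)** On the line, take $d_1\ge1$, $\theta=0$, initial wealth $0$ and $H(x)=-\max(-1,\min(x,1))$. Let $\pi$ be any bounded strategy for which $X=\int\pi\cdot dW$ stays in $[-1,1]$. Then $(X,-X,-\pi)$ solves (1).

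**(d)** For such a solution, $e^{-\ell}$ is a martingale with terminal value $U'(X_T+H(X_T))\le U'(c)$. So the process $\ell$ is bounded below by a constant.

By (9) and the Dambis–Dubins–Schwarz theorem, $\ell_t=\ell_0+B_{\tau_t}+\tau_t/2$, where $B$ is a Brownian motion and $\tau_t=\|\theta+q\|_{[0,t]}^2$. Since $\tau_T\ge c$, the process $B_s+s/2$ would be bounded below on $[0,c]$ by a deterministic constant. This is impossible. ∎
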